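\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Norm}{\mathrm{N}}
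\newcommand{\Tr}{\mathrm{Tr}_{F_p/\Q_p}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\JE}{J_{E,\mathcal L}}
\newcommand{\AL}{\mathcal A_{\mathcal L}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Traces of the log-rigid Eisenstein class]{A Thom form in the positive cone and traces of \\ the log-rigid Eisenstein class for $\SL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F75, 11R42, 11S40}

\begin{abstract}
Roset and Xu proved that the values of their log-rigid class for $\SL_n(\Z)$ have the same local traces as $p$-adic logarithms of Gross--Stark units. We give a shorter proof. The arithmetic inputs are unchanged: the Deligne--Ribet measure and the rank one Gross--Stark formula. The analysis on the symmetric space of $\SL_n(\R)$ is replaced by a computation with one bump function supported in the totally positive cone. We also recover the formula without traces for Galois fields.
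\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gross \cite{Gro81} predicted that derivatives of $p$-adic zeta functions of a totally real field compute local norms of certain $p$-units in its abelian extensions. For real quadratic fields, the work of Darmon--Dasgupta \cite{DD06} and Darmon--Pozzi--Vonk \cite{DPV24} describes these units through a cohomology class for $\SL_2$ built from Siegel units.

In degree $n$, Roset and Xu \cite{RX25} replaced Siegel units by the Eisenstein class of a torus bundle, studied by Bergeron, Charollois, and Garc\'ia \cite{BCG20}. They obtained a log-rigid class for $\SL_n(\Z)$ whose special values should be logarithms of Gross--Stark units. Their main theorem confirms this after taking the trace to $\Q_p$. The purpose of this paper is to prove that theorem, including the construction of the class, by more elementary means.

\subsection{The log-rigid class and its values}\label{subsec: statements}
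Throughout, $n\geq 2$, $\Gamma\coloneqq\SL_n(\Z)$, $p$ is an odd prime, and $c$ is a positive integer prime to $p$. We fix $\bar\Q\subset\C_p$ and normalize the logarithm by $\log_p(p)=0$. A subscript $\Q$ means tensor product with $\Q$.

The $c$-smoothed Eisenstein class gives a cohomology class $\mu_0$ for $\Gamma$ with coefficients in measures of total mass zero on $\X\coloneqq\Z_p^n-p\Z_p^n$. Integrating the kernel $\log_p(\tau^t\cdot x)$ against it produces
\[
\JE\in H^{n-1}(\Gamma,\AL)_\Q,
\]
where $\AL$ is the module of log-rigid functions on Drinfeld's domain $\sX_p$. These objects are defined in Section \ref{sec: class}.

Let $F\subset\bar\Q$ be totally real of degree $n$ with $p$ inert, and let $\fa$ be a fractional ideal of $F$. An oriented $\Z$-basis $\tau\in F^n$ of $\fa^{-1}$ defines a point of $\sX_p$ and a value $\JE[\tau]\in F_p$, recalled in Section \ref{subsec: evaluation}.

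Let $H$ be the narrow Hilbert class field of $F$ and $\fp$ its prime induced by $\bar\Q\subset\C_p$. As $p\cO_F$ splits completely in $H$, we have $H\subset F_p$. For an ideal $\fb$, write $\sigma_\fb\in\Gal(H/F)$ for its Artin symbol and $\zeta([\fb],s)$ for the partial zeta function of its narrow class. Let $\cO_H[1/p]^\times_-$ be the group of elements of $H$ of absolute value $1$ at all places, finite or infinite, not above $p$. The \emph{Gross--Stark unit} is the unique $u\in\cO_H[1/p]^\times_-\otimes\Q$ with
\begin{equation}\label{eq: u}
\ord_\fp(u^{\sigma_\fb})=(1-c^n)\,\zeta([\fb],0)\quad\text{for all }\fb,
\end{equation}
see \cite[Proposition 3.8]{Gro81}. The following is \cite[Theorem 1.5]{RX25}.

\begin{theorem}[Roset--Xu]\label{thm: main}
For all $F$, $\fa$, and $\tau$ as above,
\[
\Tr\JE[\tau]=\Tr\log_p(u^{\sigma_\fa}).
\]
\end{theorem}

A symmetry argument removes the trace in the Galois case.

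\begin{theorem}\label{thm: Galois}
If $F/\Q$ is Galois and the narrow class of $\fa$ is fixed by $\Gal(F/\Q)$, then $\JE[\tau]=\log_p(u^{\sigma_\fa})\in\Q_p$.
\end{theorem}

This contains \cite[Theorem 1.7]{RX25}, where the ideal $\fa$ itself is assumed stable. The construction in \cite{RX25} also uses an auxiliary level, which forces $p$ to be large in terms of $n$. We do not need that restriction.

\subsection{The method}
We prove directly that
\begin{equation}\label{eq: bridge}
\Tr\JE[\tau]=-L_p'(\fa,0),
\end{equation}
where $L_p(\fa,s)$ is the smoothed $p$-adic partial zeta function of Deligne--Ribet and Cassou-Nogu\`es. As in \cite{RX25}, the last step is the rank one Gross--Stark formula \cite{DDP11,Ven15}. That input cannot be avoided, since \eqref{eq: bridge} makes Theorem \ref{thm: main} equivalent to Gross's formula for $H/F$. No result of \cite{RX25} or \cite{BCG20} is used.

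Two facts lie behind \eqref{eq: bridge}: the Eisenstein measures have total mass zero, and their periods along the unit group are partial zeta values at $s=0$. In \cite{RX25}, both rest on the Mathai--Quillen form over $\GL_n(\R)/\mathrm{SO}_n$ and the meromorphic continuation of the resulting Eisenstein series. The second also uses an archimedean integral from \cite{BCG20}. It yields a series over elements of all signatures, twisted by the sign of the norm, which a formula of Siegel then relates to the partial zeta function.

We obtain the first fact by restricting the Eisenstein class to a small sphere bundle around the zero section. For the second, we restrict to the totally positive units \emph{before} choosing a differential form. The vector bundle then becomes trivial, so any bump function $f$ of integral one defines a Thom form. We take $f$ supported in the totally positive cone. Only totally positive elements contribute to the period, and it unfolds to the smoothed partial zeta function times $\int f(w)\Norm(w)^s\,dw$. At $s=0$ this factor equals $1$. The form needs no regularization, and no gamma factors, sign characters, or functional equations occur.

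\subsection{Related computations in the literature}
The strategy of passing through \eqref{eq: bridge} and the symmetry argument for Theorem \ref{thm: Galois} are due to Roset and Xu; for the $\Q_p$-rationality of the unit see also \cite[Theorem 1.10]{RX26}. The characterization of the Eisenstein class in Proposition \ref{prop: z} is the argument of Sullivan and \cite[Sections 2--3]{BCG20}, applied to the single operator $[p]_*$. Transgressing a Thom form along the scaling action and summing over a lattice comes from \cite{MQ86,BC92,BCG20}. The unfolding is Hecke's, with a free choice of test function as in Tate's thesis \cite{Tat67}.

The relation between Eisenstein cohomology of $\GL_n(\Z)$ and zeta values goes back to Sczech \cite{Scz93} and Nori \cite{Nor95}. Beilinson, Kings, and Levin \cite{BKL18} derive it from the topological polylogarithm, using the logarithm sheaf and zeta functions twisted by sign characters. Recently, de Mello Bezerra \cite{dMB26} compared the polylogarithm over the unit group with the Shintani cocycle, using Green currents and cone decompositions. Thus our period formula, Theorem \ref{thm: period}, is not a new statement. What we contribute is its proof with a bump function in the positive cone, together with the topological proof that the total mass vanishes.

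\subsection{Structure of the paper}
Section \ref{sec: class} constructs $\mu_0$ and $\JE$. Section \ref{sec: form} represents the Eisenstein class over the unit group by a differential form and computes its periods. Section \ref{sec: traces} states the two arithmetic inputs and proves Theorems \ref{thm: main} and \ref{thm: Galois}.

\section{The Eisenstein class and the log-rigid class}\label{sec: class}

In this section, we construct $\JE$ using only singular cohomology. For a group $G$ acting on a space $Z$, write $Z_G\coloneqq EG\times_G Z$ and $H^i_G(Z)\coloneqq H^i(Z_G)$.

\subsection{Eisenstein class of a torus bundle}
Let $T\coloneqq\R^n/\Z^n$ and $T^\circ\coloneqq T-T[c]$. Let $G\subset\Gamma$ be a subgroup, and take coefficients in a $\Z_{(p)}$-algebra $R$. We will use $R=\Z_{(p)}$ and $R=\R$. By the Thom isomorphism, the sequence of the pair $(T,T^\circ)$ reads
\begin{equation}\label{eq: les}
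0\too H^{n-1}_G(T)\too H^{n-1}_G(T^\circ)\xrightarrow{\ \mathrm{res}\ }\mathrm{Maps}(T[c],R)^G\too H^n_G(T).
\end{equation}
Multiplication by $p$ is a finite covering of $T$, and its transfer $[p]_*$ acts on \eqref{eq: les}. On $T^\circ$, one first restricts to $[p]^{-1}(T^\circ)\subset T^\circ$. On the third term, $[p]_*$ acts through the permutation of $T[c]$ given by $p$. It therefore fixes
\[
\delta\coloneqq 1_{T[c]}-c^n1_{\{0\}}.
\]
Note that the values of $\delta$ sum to zero.

\begin{proposition}\label{prop: z}
There is a unique $z_G\in H^{n-1}_G(T^\circ,R)$ with $\mathrm{res}(z_G)=\delta$ and $[p]_*z_G=z_G$.
\end{proposition}

\begin{proof}
On the free module $H^j(T,\Z)$ we have $[p]^*=p^j$ and $[p]_*[p]^*=p^n$, so $[p]_*=p^{n-j}$. The transfer is a $G$-equivariant map of cochains, hence acts on the spectral sequence $H^i(G,H^j(T))\Rightarrow H^{i+j}_G(T)$. The groups $H^{n-1}_G(T)$ and $K\coloneqq\ker(H^n_G(T)\to H^n(T))$ are filtered by subquotients of the terms with $j<n$. For such $j$, the integer $1-p^{n-j}$ is a unit in $R$. Thus $1-[p]_*$ is bijective on both groups.

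The image of $\delta$ in $H^n_G(T)$ lies in $K$, because $\delta$ has sum zero. It is fixed by $[p]_*$, so it vanishes, and $\delta=\mathrm{res}(z')$ for some $z'$. Then $(1-[p]_*)z'$ has residue zero, so it equals $(1-[p]_*)z''$ for a unique $z''\in H^{n-1}_G(T)$. The class $z'-z''$ is the unique solution.
\end{proof}

By uniqueness, $z_G$ is compatible with restriction to subgroups and with change of coefficients. An element $g\in\GL_n(\Z)$ commutes with $[p]$ and multiplies the orientation of $T$ by $\det g$. Uniqueness therefore also gives $g\cdot z_\Gamma=\det(g)z_\Gamma$. A superscript $-$ will denote the classes on which $\GL_n(\Z)$ acts by the determinant.

\subsection{Distribution relations}
Take $R=\Z_{(p)}$. For $r\geq0$, let $\X_r\subset T$ be the set of points of exact order $p^r$, and let $\D(\X_r)\coloneqq\mathrm{Maps}(\X_r,R)$. Then $H^i_\Gamma(\X_r)=H^i(\Gamma,\D(\X_r))$. The transfer along $[p]\colon\X_{r+1}\to\X_r$ is induced by the surjection
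\[
\Sigma\colon\D(\X_{r+1})\too\D(\X_r)
\]
which sums over fibers. For $r=0$ this is the total mass. For $r\geq1$ we have $\X_r\subset T^\circ$, and we set
\[
\mu_r\coloneqq z_\Gamma|_{\X_r}\in H^{n-1}(\Gamma,\D(\X_r))^-.
\]

\begin{lemma}\label{lemma: distribution}
We have $\Sigma\mu_{r+1}=\mu_r$ for $r\geq1$, and $\Sigma\mu_1=0$.
\end{lemma}

\begin{proof}
For $r\geq1$ we have $[p]^{-1}(\X_r)=\X_{r+1}$. The first claim is thus the restriction of $[p]_*z_\Gamma=z_\Gamma$ to $\X_r$.

For the second, give the vector bundle $(\R^n)_\Gamma\to B\Gamma$ a Euclidean metric in which all nonzero lattice vectors have length greater than $pc$. Such metrics exist locally, and a partition of unity glues them. Let $\pi\colon S\to B\Gamma$ be the unit sphere bundle. In each fiber, for $v\in T[p]$, $\xi\in S$, and $0\leq t\leq1$, we have
\begin{equation}\label{eq: avoid}
v+t\xi\in T^\circ\quad\text{unless } v=0\text{ and }t=0.
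\end{equation}
Indeed, $v+t\xi\in T[c]$ makes $pct\xi$ a lattice vector, so $t=0$ and $v\in T[p]\cap T[c]=\{0\}$.

In particular, there is a natural map $j\colon S\to T^\circ_\Gamma$. The preimages of $j(\xi)$ under $[p]$ are the points $v+\xi/p$ with $v\in T[p]$. By \eqref{eq: avoid}, the map $(v,\xi)\mapsto v+\xi/p$ is homotopic in $T^\circ_\Gamma$ to $j$ on the sheet $v=0$, and to $(v,\xi)\mapsto v$ on the part $v\neq0$. Since transfer commutes with base change,
\[
j^*z_\Gamma=j^*[p]_*z_\Gamma=j^*z_\Gamma+\pi^*\Sigma\mu_1.
\]
The fiber of $\pi$ is $S^{n-1}$, so the Gysin sequence shows that $\pi^*$ is injective in degree $n-1$. Hence $\Sigma\mu_1=0$.
\end{proof}

\subsection{Measures of total mass zero}
The maps $x\mapsto x/p^r$ identify $\X$ with $\varprojlim\X_r$. Thus $\varprojlim\D(\X_r)$ is the module of $\Z_{(p)}$-valued measures on $\X$. Let $\D_0(\X)$ be the submodule of measures of total mass zero.

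\begin{definition}
An \emph{Eisenstein lift} is a class $\mu_0\in H^{n-1}(\Gamma,\D_0(\X))^-_\Q$ whose image in $H^{n-1}(\Gamma,\D(\X_r))_\Q$ is $\mu_r$ for every $r\geq1$.
\end{definition}

\begin{proposition}
An Eisenstein lift exists.
\end{proposition}

\begin{proof}
Start with the zero cocycle $\kappa_0$, valued in $\D(\X_0)$. We choose cocycles $\kappa_{r+1}$ representing $\mu_{r+1}$ with $\Sigma\kappa_{r+1}=\kappa_r$, by induction on $r\geq0$. If $\kappa$ is any representative of $\mu_{r+1}$, Lemma \ref{lemma: distribution} gives $\Sigma\kappa=\kappa_r+db$ for some cochain $b$. Lift $b$ through $\Sigma$ to a cochain $\tilde b$, and put $\kappa_{r+1}\coloneqq\kappa-d\tilde b$. The limit of the $\kappa_r$ is a cocycle valued in $\D_0(\X)$. The minus part of its class is an Eisenstein lift.
\end{proof}

\begin{remark}
The class $\mu_0$ of \cite[Section 4]{RX25}, whose coefficient ring lies in $\Z_{(p)}$, is an Eisenstein lift. To see this, let $v\in\X_r$ be the point $(1/p^r,0,\dots,0)^t$. By definition, the level $r$ component of that class corresponds under Shapiro's lemma to the class of the stabilizer of $v$ which restricts to $v^*z$ on a certain torsion-free subgroup $G$ of index prime to $p$. Here $z\in H^{n-1}_G(T^\circ)$ is required to have residue $\delta$ and to be fixed by $[p]_*$, so $z=z_G$. Our $\mu_r$ has the same description, and restriction to $G$ is injective over $\Z_{(p)}$.

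Roset and Xu prove uniqueness of their lift using a vanishing theorem of Li and Sun. We do not need it, because we prove Theorems \ref{thm: main} and \ref{thm: Galois} for \emph{every} Eisenstein lift.
\end{remark}

\subsection{From measures to log-rigid functions}
We recall the definitions of \cite[Section 5]{RX25}. Drinfeld's domain $\sX_p$ is the complement in $\mathbb P^{n-1}(\C_p)$ of the $\Q_p$-rational hyperplanes. Represent its points by unimodular vectors $\tau$. It is the union, over $m\geq1$, of the affinoids on which $\ord_p(\tau^t\cdot x)\leq m$ for all $x\in\X$. A function lies in $\AL$ if, on each of these, it is a rigid analytic function plus a finite $\Q_p$-linear combination of functions $\log_p\bigl((\tau^t\cdot x)/(\tau^t\cdot x')\bigr)$ with $x,x'\in\X$. An element $g\in\Gamma$ acts by precomposition with $g^t$.

For $\lambda\in\D_0(\X)$, put
\[
\ST(\lambda)(\tau)\coloneqq\int_\X\log_p(\tau^t\cdot x)\,d\lambda(x).
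\]
Since $\lambda(\X)=0$, this is unchanged by scaling $\tau$, and $\ST$ is visibly $\Gamma$-equivariant. To see that it lands in $\AL$, cut $\X$ into cosets $x_i+p^{m+1}\Z_p^n$ and write on each
\[
\log_p(\tau^t\cdot x)=\log_p(\tau^t\cdot x_i)+\log_p\Bigl(1+\frac{\tau^t\cdot(x-x_i)}{\tau^t\cdot x_i}\Bigr).
\]
The first terms contribute a combination of the allowed logarithms, again because $\lambda(\X)=0$. On the $m$th affinoid the fraction has valuation at least $1$. The series for the second term then converges uniformly and integrates termwise to a rigid analytic function.

\begin{definition}
Fix an Eisenstein lift $\mu_0$, and put $\JE\coloneqq\ST(\mu_0)\in H^{n-1}(\Gamma,\AL)_\Q$.
\end{definition}

\section{Differential form representative over the unit group}\label{sec: form}

In this section, we compute the restriction of the Eisenstein class to the totally positive units of $F$. This is the only place where real analysis is used.

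\subsection{Evaluation at totally real fields}\label{subsec: evaluation}
Order the real embeddings of $F$. This identifies $F_\R\coloneqq F\otimes\R$ with the algebra $\R^n$, with norm $\Norm(x)=x_1\cdots x_n$. Put $\Lambda\coloneqq\fa^{-1}$. The basis $\tau$ is \emph{oriented} if the isomorphism $\R^n\to F_\R$, $x\mapsto\tau^t\cdot x$, preserves orientation. We use this isomorphism to identify
\[
\Z^n=\Lambda,\qquad T=F_\R/\Lambda.
\]
The group $U$ of totally positive units of $\cO_F$ becomes a subgroup of $\Gamma$. Since $p$ is inert, $\tau$ is a $\Q_p$-basis of the field $F_p$. It thus defines a point of $\sX_p$, which is fixed by $U$.

Scaling $\tau$ by a power of $p$ does not change this point, the inclusion $U\subset\Gamma$, or the narrow class of $\fa$. We therefore assume that $\fa$ is prime to $p$, so that $\X=\cO_{F_p}^\times$.

Let $Y\subset F_\R$ be the open cone of totally positive elements, and let $Y^1\subset Y$ be defined by $\Norm(y)=1$. Write
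\[
Y=\R_{>0}\times Y^1,\qquad t=\Norm(y)^{1/n}\in\R_{>0},
\]
and orient $Y^1$ so that this is an equality of oriented manifolds. Let $\varepsilon\in U$ act on $Y$ by $y\mapsto\varepsilon^{-1}y$. By Dirichlet's unit theorem, $X(F)\coloneqq U\backslash Y^1$ is a compact oriented manifold and a classifying space for $U$. Let $c_U\in H_{n-1}(U,\Z)$ be its fundamental class. This is the sign convention of \cite[Section 6.2]{RX25}, where the coordinate is $y^{-1}$: the angular form of $F_\R-\{0\}$ has positive integral over $Y^1$.

The value $\JE[\tau]$ is defined by restricting $\JE$ to $U$, evaluating at $\tau$, and capping with $c_U$. Choose $\lambda_\tau\in\D_0(\X)_\Q$ representing the class $c_U\frown\mu_0|_U$ in the $U$-coinvariants. It is a $p$-adically bounded measure of total mass zero, and
\begin{equation}\label{eq: value}
\JE[\tau]=\int_{\cO_{F_p}^\times}\log_p(x)\,d\lambda_\tau(x)\in F_p.
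\end{equation}

\subsection{A Thom form in the positive cone and its transgression}
The pair $(T_U,T[c]_U)$ is modeled by the compact manifolds
\[
M\coloneqq U\backslash(Y^1\times T)\ \supset\ M[c]\coloneqq U\backslash(Y^1\times T[c]).
\]
Fix a smooth function $f\colon F_\R\to\R$ of integral $1$, with compact support contained in $Y$ and in the open unit ball. Put $\varphi\coloneqq f(w)\,dw_1\wedge\dots\wedge dw_n$. Regard $\delta$ as the function $1_{c^{-1}\Lambda}-c^n1_\Lambda$, and define an $n$-form on $Y\times F_\R$ by
\[
\Theta\coloneqq\sum_{\ell\in c^{-1}\Lambda}\delta(\ell)\,m_\ell^*\varphi,\qquad m_\ell(y,x)\coloneqq y(x-\ell).
\]
The sum is locally finite, and each term is closed. Translation by $\Lambda$ and the action $(y,x)\mapsto(\varepsilon^{-1}y,\varepsilon x)$ of $U$ permute the terms. So $\Theta$ descends to a closed form on $U\backslash(Y\times T)=\R_{>0}\times M$. Decompose it as
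\[
\Theta=\Theta_t+\frac{dt}{t}\wedge\Psi_t,
\]
where $\Theta_t$ and $\Psi_t$ are forms on $M$ depending on $t$. The equation $d\Theta=0$ gives
\begin{equation}\label{eq: transgression}
t\,\partial_t\Theta_t=d\Psi_t.
\end{equation}

\begin{lemma}\label{lemma: decay}
As $t\to0$, the forms $\Theta_t$ and $\Psi_t$ and each of their derivatives are $O(t^k)$ for every $k$, uniformly on $M$.
\end{lemma}

\begin{proof}
If $w=y(x-\ell)$, then $dw_i=y_i\,dx_i+w_i\,dy_i/y_i$. In the frame given by the $y_i\,dx_i$ and $dy_i/y_i$, each coefficient of $\Theta$ is therefore $\sum_\ell\delta(\ell)h(y(x-\ell))$ for some $h\in C^\infty_c(F_\R)$. By Poisson summation, this equals
\[
\frac{1}{\mathrm{vol}(F_\R/\Lambda)\,\Norm(y)}\sum_{\xi\in\Lambda^\vee}\hat h(\xi/y)\sum_{v\in T[c]}\delta(v)e^{2\pi i\,\xi\cdot(x-v)},
\]
where $\Lambda^\vee$ is the dual lattice. The term $\xi=0$ vanishes because $\delta$ has sum zero. As $X(F)$ is compact, we may keep $y/t$ in a compact subset of $Y^1$. Then $|\xi/y|\geq C|\xi|/t$ for some $C>0$, and the claim follows since $\hat h$ is a Schwartz function.
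\end{proof}

\begin{proposition}\label{prop: omega}
The integral
\[
\omega\coloneqq\int_0^\infty\Psi_t\,\frac{dt}{t}
\]
defines a smooth closed form on $M-M[c]$, which represents $z_U\in H^{n-1}_U(T^\circ,\R)$.
\end{proposition}

\begin{proof}
For $A>0$, let $W_A\subset M$ be the set of points $(y,x)$ with $|y(x-\ell)|\leq1/A$ for some $\ell\in c^{-1}\Lambda$. For large $A$, this is a tubular neighborhood of $M[c]$, meeting each fiber $T$ in disjoint ellipsoids around the points of $T[c]$. These neighborhoods shrink to $M[c]$ as $A\to\infty$. For $t\geq A$, both $\Theta_t$ and $\Psi_t$ are supported in $W_A$.

By Lemma \ref{lemma: decay} and \eqref{eq: transgression}, the form $\omega_A\coloneqq\int_0^A\Psi_t\,dt/t$ is smooth on all of $M$, and $d\omega_A=\Theta_A$. Outside $W_A$ we have $\omega=\omega_A$ and $\Theta_A=0$. So $\omega$ is smooth and closed on $M-M[c]$. It remains to check the two conditions of Proposition \ref{prop: z}.

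Fix a large $A$. Since $\omega_A$ extends $\omega$ from $M-W_A$ to $M$, the residue of $\omega$ is the class of $d\omega_A=\Theta_A$ in $H^n(M,M-W_A)=H^n(M,M-M[c])$. The integral of $\Theta_A$ over the ellipsoid around $\ell$ is $\delta(\ell)\int\varphi=\delta(\ell)$. Hence $\mathrm{res}[\omega]=\delta$.

On forms, $[p]_*$ is the sum of the pullbacks by $x\mapsto(x-b)/p$, where $b$ runs over representatives of $\Lambda/p\Lambda$. We have
\[
m_\ell\bigl(y,(x-b)/p\bigr)=m_{p\ell+b}(y/p,x).
\]
Because $p\nmid c$, the element $p\ell+b$ runs exactly once through $c^{-1}\Lambda$, and $\delta(p\ell+b)=\delta(\ell)$. Thus $[p]_*\Psi_t=\Psi_{t/p}$, and integrating against $dt/t$ gives $[p]_*\omega=\omega$.
\end{proof}

\subsection{Periods and partial zeta values}
Let $\chi\colon\X\to\Q$ be locally constant and $U$-invariant, and put $\chi_c(x)\coloneqq\chi(cx)$. Extend $\chi$ by zero from $\Lambda-p\Lambda$ to $\Lambda$, and define
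\[
\zeta(\chi,s)\coloneqq\sum_{\beta\in U\backslash(\Lambda\cap Y)}\chi(\beta)\Norm(\beta)^{-s},\qquad\mathrm{Re}(s)>1.
\]
Via $\beta\mapsto\beta\fa$, this is $\Norm(\fa)^s$ times a finite linear combination of partial zeta functions of narrow ray classes. In particular, it continues holomorphically to $s\neq1$.

\begin{theorem}\label{thm: period}
We have $\displaystyle\int_\X\chi_c\,d\lambda_\tau=\zeta(\chi,0)-c^n\zeta(\chi_c,0)$.
\end{theorem}

\begin{proof}
Choose $r\geq1$ such that $\chi$ factors through $\X_r$. For $v\in T$, let $v^*$ denote pullback by $y\mapsto(y,v)$. The left-hand side is a rational number depending only on $\mu_r|_U$, which is the restriction of $z_U$ to the finite cover $U\backslash(Y^1\times\X_r)$ of $X(F)$. By Proposition \ref{prop: omega},
\begin{equation}\label{eq: period}
\int_\X\chi_c\,d\lambda_\tau=\int_{X(F)}\sum_{x\in\Lambda/p^r\Lambda}\chi(cx)\,(x/p^r)^*\omega=\int_{U\backslash Y}\sum_{x\in\Lambda/p^r\Lambda}\chi(cx)\,(x/p^r)^*\Theta.
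\end{equation}
The last integrand decays rapidly as $t\to0$ by Lemma \ref{lemma: decay}. It vanishes for large $t$, since the compact set $U\backslash(Y^1\times\X_r)$ is disjoint from $M[c]$.

Put $\Phi(w)\coloneqq f(w)\Norm(w)$ and $d^\times y\coloneqq\bigwedge_i dy_i/y_i$. The pullback of $\varphi$ by $y\mapsto y\alpha$ is $\Phi(y\alpha)\,d^\times y$. We apply this to $\alpha=x/p^r-\ell$, treating the two terms of $\delta$ separately, with $x$ running over representatives of $\Lambda/p^r\Lambda$.
\begin{itemize}
\item For $\ell\in c^{-1}\Lambda$, the element $\beta=cp^r\alpha$ runs once through $\Lambda$, and $\chi(cx)=\chi(\beta)$.
\item For $\ell\in\Lambda$, the element $\beta=p^r\alpha$ runs once through $\Lambda$, and $\chi(cx)=\chi_c(\beta)$.
\end{itemize}
The last integrand of \eqref{eq: period} is therefore $\theta(y)\,d^\times y$, where
\[
\theta(y)=\sum_{\beta\in\Lambda}\chi(\beta)\,\Phi\Bigl(\frac{y\beta}{cp^r}\Bigr)-c^n\sum_{\beta\in\Lambda}\chi_c(\beta)\,\Phi\Bigl(\frac{y\beta}{p^r}\Bigr).
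\]
By the behavior at both ends noted above,
\[
Z(s)\coloneqq\int_{U\backslash Y}\theta(y)\Norm(y)^s\,d^\times y
\]
is entire, and \eqref{eq: period} equals $Z(0)$.

Since $f$ is supported in $Y$, the function $\Phi(y\alpha)$ vanishes on $Y$ unless $\alpha$ is totally positive. In that case, the substitution $w=y\alpha$ gives
\[
\int_Y\Phi(y\alpha)\Norm(y)^s\,d^\times y=\Norm(\alpha)^{-s}I(s),\qquad I(s)\coloneqq\int_Yf(w)\Norm(w)^s\,dw.
\]
For $\mathrm{Re}(s)>1$, absolute convergence lets us group the $\beta$ into $U$-orbits and unfold:
\[
Z(s)=I(s)\,p^{rns}\bigl(c^{ns}\zeta(\chi,s)-c^n\zeta(\chi_c,s)\bigr).
\]
The function $I$ is entire, because $f$ has compact support in $Y$, and $I(0)=1$. Continuing the identity to $s=0$ proves the theorem.
\end{proof}

\section{Traces of values and Gross--Stark units}\label{sec: traces}

In this section, we push $\lambda_\tau$ forward by the norm and recognize the result as the measure defining the $p$-adic partial zeta function. Both theorems of the introduction follow.

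\subsection{The $p$-adic zeta function and Gross's formula}
For $\phi\colon\Z_p^\times\to\Q$ locally constant, let
\[
\zeta_\fa(\phi,s)\coloneqq\sum_\fb\phi(\Norm\fb)\,\Norm\fb^{-s},
\]
where $\fb$ runs over the integral ideals prime to $p$ in the narrow class of $\fa$. We quote two results. The first is \cite[Theorem 0.5]{DR80}, restricted to the class of $\fa$ and pushed forward by the norm; see also \cite{CN79}.

\begin{theorem}[Deligne--Ribet]\label{thm: DR}
There is a $\Z_p$-valued measure $\nu_\fa$ on $\Z_p^\times$ such that, for all $\phi$ as above and all $k\geq1$,
\[
\int_{\Z_p^\times}\phi(a)a^{k-1}\,d\nu_\fa(a)=\zeta_\fa(\phi,1-k)-c^{nk}\zeta_\fa\bigl(\phi(c^n\,\cdot\,),1-k\bigr).
\]
\end{theorem}

The $c$-smoothed $p$-adic partial zeta function is $L_p(\fa,s)\coloneqq\int\langle a\rangle^{-s}\,d\nu_\fa(a)$, where $\langle a\rangle$ is the projection of $a$ to $1+p\Z_p$. The second result is the rank one Gross--Stark formula for $H/F$, conjectured in \cite{Gro81} and proved in \cite{DDP11,Ven15}.

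\begin{theorem}[Dasgupta--Darmon--Pollack, Ventullo]\label{thm: GS}
With $u$ as in \eqref{eq: u},
\[
L_p'(\fa,0)=-\log_p\Norm_{F_p/\Q_p}(u^{\sigma_\fa}).
\]
\end{theorem}

\subsection{The local trace of $\JE[\tau]$}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Consider the continuous $U$-invariant map
\[
\rho\colon\X=\cO_{F_p}^\times\too\Z_p^\times,\qquad\rho(x)\coloneqq\Norm(\fa)\,\Norm_{F_p/\Q_p}(cx).
\]
Given $\phi$ as above, put $\chi(x)\coloneqq\phi\bigl(\Norm(\fa)\Norm_{F_p/\Q_p}(x)\bigr)$, so that $\chi_c=\phi\circ\rho$. The map $\beta\mapsto\beta\fa$ is a bijection from the $U$-orbits of totally positive elements of $\Lambda-p\Lambda$ to the ideals in the sum defining $\zeta_\fa$. Theorem \ref{thm: period} and the case $k=1$ of Theorem \ref{thm: DR} then give
\[
\int_\X\phi\circ\rho\,d\lambda_\tau=\zeta_\fa(\phi,0)-c^n\zeta_\fa\bigl(\phi(c^n\,\cdot\,),0\bigr)=\int_{\Z_p^\times}\phi\,d\nu_\fa.
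\]
Both measures are bounded, so the outer terms agree for every continuous $\phi\colon\Z_p^\times\to\Q_p$. Take $\phi=\log_p$. The functions $\log_p\rho(x)$ and $\Tr\log_p(x)$ differ by a constant, and $\lambda_\tau$ has total mass zero. By \eqref{eq: value},
\[
\Tr\JE[\tau]=\int_\X\log_p\rho(x)\,d\lambda_\tau(x)=\int_{\Z_p^\times}\log_p(a)\,d\nu_\fa(a)=-L_p'(\fa,0).
\]
This is \eqref{eq: bridge}. By Theorem \ref{thm: GS}, the right-hand side equals $\Tr\log_p(u^{\sigma_\fa})$.
\end{proof}

\subsection{The Galois case}
We follow the argument of \cite[Section 7.2]{RX25}, allowing a totally positive multiplier $\gamma$ so that only the class of $\fa$ has to be fixed.

\begin{proof}[Proof of Theorem \ref{thm: Galois}]
The trace is multiplication by $n$ on $\Q_p$. By Theorem \ref{thm: main}, it suffices to show that both sides are fixed by every $\eta\in\Gal(F_p/\Q_p)=\Gal(F/\Q)$.

The field $H\subset F_p$ is Galois over $\Q$, so $\eta$ preserves $H$, and it preserves $\ord_\fp$. For every $\fb$, we have $\eta\sigma_\fb\eta^{-1}=\sigma_{\eta\fb}$ and $\zeta([\eta\fb],s)=\zeta([\fb],s)$. Hence $\eta(u)$ also satisfies \eqref{eq: u}, and $\eta(u)=u$. It follows that $\eta(u^{\sigma_\fa})=u^{\sigma_{\eta\fa}}=u^{\sigma_\fa}$, so $\eta$ fixes $\log_p(u^{\sigma_\fa})$.

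Next, choose a totally positive $\gamma\in F$ with $\gamma\,\eta(\Lambda)=\Lambda$. The map $g(x)\coloneqq\gamma\,\eta(x)$ lies in $\GL(\Lambda)=\GL_n(\Z)$, and $g\varepsilon g^{-1}=\eta(\varepsilon)$ for $\varepsilon\in U$. On $F_\R$, the automorphism $\eta$ permutes the coordinates, and $\det g$ is the sign of this permutation. The same permutation of $Y^1$ induces conjugation by $g$ on $U$. As it fixes $t$, it multiplies the orientation of $Y^1$ by $\det g$. Thus $g$ multiplies both $c_U$ and $\mu_0$ by $\det g$, and so it fixes the class of $\lambda_\tau$ in the $U$-coinvariants. Using \eqref{eq: value} and $\lambda_\tau(\X)=0$, we conclude that
\[
\JE[\tau]=\int_\X\log_p\bigl(\gamma\,\eta(x)\bigr)\,d\lambda_\tau(x)=\int_\X\eta(\log_px)\,d\lambda_\tau(x)=\eta\bigl(\JE[\tau]\bigr).\qedhere
\]
\end{proof}

\end{document}
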